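\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact mean-field critical behavior of the negative-weight percolation model\\ at all positive temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gas of mutually avoiding loops on random regular graphs with quenched edge weights, whose ground state defines negative-weight percolation. We prove that the cavity solution proposed by Melchert, Hartmann and M\'ezard is exact at every temperature and chemical potential, and that there is no glass phase at any positive temperature. We then determine the loop density, up to constant factors, as a function of the distance $t$ to the critical line. The model has no single mean-field exponent. The density is linear in $t$ at high temperature. On cooling it becomes $t^{1/(\kappa-1)}$, with an explicit exponent that passes through all values between $1$ and $\infty$. Below a freezing temperature it is $t^{-3/2}e^{-D/\sqrt t}$, with an explicit constant $D$ that does not depend on temperature. Exactly at the freezing temperature it is $t^{-1}e^{-D/(2\sqrt t)}$.
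\end{abstract}

\maketitle

\section{Introduction}

Polymers, vortex lines and domain walls in impure materials are commonly modeled as paths on a graph with random edge energies \cite{kardar}. For a single directed path the mean-field theory is known exactly: on a tree, the path freezes below a certain temperature \cite{DS,BPP}. A finite density of undirected paths is harder to treat, since the paths compete for the same favorable edges.

The \emph{negative-weight percolation} (NWP) problem \cite{MH} is a simple model of this competition. The edges carry random weights of either sign, and one asks for the set of non-intersecting loops of least total weight. At positive temperature the loops form a polymer gas in a random potential. This gas passes from a dilute to a dense phase when the chemical potential or the fraction of negative edges is raised.

Previous studies of NWP were mainly numerical. Simulations on hypercubic lattices suggested an upper critical dimension $d_u=6$ \cite{MAH}. Melchert, Hartmann and M\'ezard \cite{MHM} addressed the mean-field limit on random regular graphs. They wrote down the replica-symmetric cavity equation of the polymer gas for general temperature, conjectured that it describes NWP, and solved it numerically at zero temperature. They reported a density exponent $\beta_\psi=2$ and found no sign of a glass phase. The same recursion without edge disorder had been used to count circuits \cite{MS}.

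Related problems are better understood. The cavity method is rigorous for subgraphs with log-concave degree constraints \cite{salez}, a class that excludes the constraint ``degree $0$ or $2$''. For permanents the Bethe entropy is concave \cite{vontobel} and the Bethe approximation is accurate at large girth \cite{DJ}. It is also exact for cycle codes at high noise \cite{MV}. As regards critical behavior, the closest results concern the longest path of small average weight in the complete graph, which is a zero-temperature problem. There a predicted power law \cite{aldous05} was shown to be an essential singularity \cite{DG}, and sharp near-critical asymptotics were obtained in \cite{AH}. Planted matchings have a transition of infinite order as well \cite{SSZ,DWXY}, which was traced in \cite{SSZ} to fronts with a cutoff \cite{BD}. Broad distributions of cavity fields and the resulting anomalous scaling were discussed heuristically for disordered superconductors in \cite{FIM}.

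Here we solve the model of Ref.~\cite{MHM} rigorously at every positive temperature, for every degree $r\ge3$ and every bounded weight distribution. The main result, Theorem~\ref{thm:crit}, gives the order of the density along the whole critical line. It rests on Theorem~\ref{thm:cav}, which establishes the cavity solution and the absence of a glass phase.

The article is organized as follows. Section~\ref{sec:model} defines the model and its mapping to matchings, and section~\ref{sec:results} states the results. Section~\ref{sec:cavity} justifies the cavity method. Section~\ref{sec:crit} analyzes the cavity equation near the critical line. Section~\ref{sec:concl} gives a summary.

\section{Model and mapping to matchings}\label{sec:model}

Let $G=(V,E)$ be a uniformly random $r$-regular graph on $N$ nodes, with $r\ge3$ fixed, and put $K=r-1$. We use two standard properties, which hold with probability tending to one \cite{graphs}.
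\begin{itemize}
\item[(G1)] For some constant $c>0$, at least $c|A|$ edges leave each node set $A$ with $|A|\le N/2$.
\item[(G2)] For each fixed $\ell$ there are $o(N)$ cycles of length at most $\ell$, and no connected subgraph on at most $\ell$ nodes contains two cycles.
\end{itemize}
The edge weights $\omega_e$ are independent copies of a bounded, non-constant random variable $\omega$. The case simulated in \cite{MHM} is $r=3$ with the bimodal distribution
\begin{equation}\label{bimodal}
\Prob(\omega=-1)=\rho,\qquad \Prob(\omega=+1)=1-\rho .
\end{equation}
A \emph{loop configuration} is a vector $n\in\{0,1\}^E$ such that every node has $0$ or $2$ occupied edges. At inverse temperature $\beta\in(0,\infty)$ and chemical potential $\mu$ per occupied edge,
\begin{equation}
Z=\sum_n\prod_e x_e^{n_e},\qquad x_e=e^{\beta(\mu-\omega_e)} .
\end{equation}
The density is $\psi_N=N^{-1}\sum_e\langle n_e\rangle$. NWP is the ground-state problem at $\mu=0$.

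In terms of the field $h$ of Ref.~\cite{MHM}, put $u=e^{\beta(h-\mu/2)}$. The cavity equation then reads
\begin{equation}\label{rde}
u\overset{d}{=}\frac{S}{1+R},\qquad S=\sum_{k=1}^K a_k,\qquad R=\sum_{1\le k<l\le K}a_ka_l,\qquad a_k=x_ku_k ,
\end{equation}
where the $u_k$ are copies of $u$, the $x_k$ are copies of $x=e^{\beta(\mu-\omega)}$, and all are independent. A \emph{solution} always means a distribution on $(0,\infty)$, so $u=0$ is excluded.

The mapping to matchings, which served as an algorithm in \cite{MH,MHM}, will serve here as a tool for proofs. It has three steps.

(1) Build an auxiliary graph $G_{\rm A}$, whose vertices and edges we call sites and bonds. Each node $i$ gives two sites $i',i''$ joined by a bond of weight $1$. Each edge $e=\{i,j\}$ gives two sites $e_i,e_j$ joined by a bond of weight $1/x_e$. The site $e_i$ is joined to $i'$ and to $i''$ by bonds of weight $1/\sqrt2$. The $r+2$ sites $i',i'',e_i$ form the \emph{block} of $i$.

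(2) Given a matching, put $n_e=0$ if it contains the bond $e_ie_j$, and $n_e=1$ otherwise. Perfect matchings give exactly the loop configurations, and their total weight is $Z/\prod_e x_e$.

(3) Allow unmatched sites, each with weight $\zeta\in(0,1]$. This replaces $Z$ by the \emph{soft} partition function
\begin{equation}\label{soft}
Z_\zeta=\sum_{n\in\{0,1\}^E}\prod_e x_e^{n_e}\prod_i g(d_i),\qquad
g(d)=(1+\zeta^2+\sqrt2\,d)\,\zeta^d+\binom d2\zeta^{d-2},
\end{equation}
where $d_i$ is the number of occupied edges at $i$. We have $1\le g(0),g(2)\le1+O(\zeta)$. For the other degrees, which we call \emph{defects}, $0<g(d)=O(\zeta)$.

The soft model has decay of correlations \cite{HL}. Indeed, let $Y(v;H)$ be the ratio of the matching partition functions of $H-v$ and $H$, for a subgraph $H$ of $G_{\rm A}$ with bond weights $w$. Then $Y(v;H)^{-1}=\zeta+\sum_{v'}w_{vv'}Y(v';H-v)$. In logarithmic variables this recursion contracts by the factor $W/(W+\zeta^2)$, where $W$ bounds the total bond weight at a site. So, for fixed $\zeta$, the graph and the boundary condition beyond distance $\ell$ affect local probabilities by an amount exponentially small in $\ell$. This holds uniformly for activities $x_e$ in a compact subset of $(0,\infty)$.

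\section{Results}\label{sec:results}

\subsection{Cavity solution and absence of a glass phase}

Put $\lambda(b)=b^{-1}\log(K\,\E e^{-b\omega})$. The function $b^2\lambda'(b)$ increases strictly from $-\log K$. Hence $\lambda$ decreases up to a point $\beta_g\in(0,\infty]$ and increases afterwards. This is the freezing point of the directed polymer on a tree \cite{DS}. Define
\begin{equation}\label{muc}
\mu_c(\beta)=-\lambda(\min\{\beta,\beta_g\}).
\end{equation}
Equivalently, $\mu>\mu_c$ if and only if $\Lambda(\theta):=K\,\E x^\theta$ exceeds $1$ for all $\theta\in(0,1]$.

\begin{theorem}\label{thm:cav}
Equation (\ref{rde}) has no solution for $\mu\le\mu_c$ and exactly one for $\mu>\mu_c$. In probability, $N^{-1}\log Z\to\phi$ and $\psi_N\to\psi$. Both limits vanish for $\mu\le\mu_c$. For $\mu>\mu_c$ they are positive and equal to
\begin{equation}\label{bethe}
\phi=\E\log\Big(1+\sum_{k<l\le r}a_ka_l\Big)-\frac r2\,\E\log(1+z),\qquad
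\psi=\frac r2\,\E\frac z{1+z},
\end{equation}
where $z=xuu'$ with $x,u,u'$ independent.

Put $q=\frac r2\E[z^2/(1+z)^2]$ for $\mu>\mu_c$, and $q=0$ otherwise. For each $\epsilon>0$ there is $c>0$ such that the following holds with probability tending to one over the graph and the weights. Two independent Gibbs samples $n,n'$ satisfy $|n\cdot n'/N-q|\le\epsilon$ with probability at least $1-e^{-cN}$.
\end{theorem}

\subsection{Scaling at the critical point}

We write $X\lesssim Y$ if $X\le CY$ for all small $t$, with $C$ independent of $t$, and $X\asymp Y$ if also $Y\lesssim X$. For $\beta<\beta_g$ let $\kappa>1$ solve $\lambda(\kappa\beta)=\lambda(\beta)$, and put $\kappa=\infty$ if there is no such number. For $\beta_g<\infty$ let $v$ be the variance of $\omega$ under the distribution reweighted by $e^{-\beta_g\omega}$.

\begin{theorem}\label{thm:crit}
Fix $\beta\in(0,\infty)$ and let $t=\mu-\mu_c(\beta)\downarrow0$. With $D=\pi\sqrt{\beta_gv/2}$,
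\begin{equation}\label{main}
\psi\asymp\begin{cases}
t, & \beta<\beta_g,\ \kappa>2,\\
t/\log(1/t), & \beta<\beta_g,\ \kappa=2,\\
t^{1/(\kappa-1)}, & \beta<\beta_g,\ 1<\kappa<2,\\
t^{-1}\exp\big(-D/(2\sqrt t)\big), & \beta=\beta_g,\\
t^{-3/2}\exp\big(-D/\sqrt t\,\big), & \beta>\beta_g .
\end{cases}
\end{equation}
\end{theorem}

Thus the freezing of a single polymer leaves no glass phase in the dense gas. It shows instead in the order of the transition.

\subsection{Bimodal disorder}

In Ref.~\cite{MHM} the transition is driven by $\rho$ at $\mu=0$. The proof of Theorem~\ref{thm:crit} covers this case too. Here $\Lambda(\theta)=K[\rho e^{\beta\theta}+(1-\rho)e^{-\beta\theta}]$. Define $\beta_*$ by $\cosh\beta_*=K$. For $\log K<\beta<\beta_*$, solving $\Lambda(1)=\Lambda(\kappa)=1$ gives
\begin{equation}
\rho_c=\frac{e^\beta-K}{K(e^{2\beta}-1)},\qquad \kappa=\frac1\beta\log\frac{Ke^\beta-1}{e^\beta-K}.
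\end{equation}
On this interval $\kappa$ decreases from $\infty$ to $1$, and it equals $2$ where $2\cosh\beta=r$. For $\beta\ge\beta_*$ the critical point stays at
\begin{equation}
\rho_c=\rho_*=\tfrac12\big(1-\sqrt{1-K^{-2}}\big).
\end{equation}
Equation (\ref{main}) holds with $t=\rho-\rho_c$, with $\beta_*$ in place of $\beta_g$, and with
\begin{equation}\label{Drho}
D=\frac{\pi\beta_*}{2\sqrt{K\sinh\beta_*}} .
\end{equation}

\section{Analytic approach: validity of the cavity method}\label{sec:cavity}

In the first three subsections $G$ is any sequence of graphs satisfying (G1) and (G2). The activities $x_e$ are arbitrary numbers in a fixed compact subset of $(0,\infty)$, and all estimates are uniform in them.

\subsection{Concavity of the Bethe functional}

The allowed states at a node form the set $\Omega\subset\{0,1\}^r$ of vectors with $0$ or $2$ ones. Let $P$ be its convex hull. Since $r\ge3$, the point $p^\circ=(1/r,\dots,1/r)$ is interior to $P$. For $p\in P$ let $H(p)$ be the largest entropy of a distribution on $\Omega$ with mean $p$. With $H_2$ the binary entropy, define the continuous function
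\[
s(p)=H(p)-\tfrac12\sum_kH_2(p_k).
\]
For $p\in[0,1]^E$ write $p_i=(p_e)_{e\ni i}$, and call $p$ \emph{admissible} if $p_i\in P$ for all $i$. The Bethe functional and its maximum are
\[
F(p)=\sum_ep_e\log x_e+\sum_is(p_i),\qquad F^*=\max_{p\ \rm admissible}F(p).
\]

For $p$ interior to $P$, the distribution that attains $H(p)$ is proportional to $\prod_ka_k^{n_k}$. The map from $a\in(0,\infty)^r$ to $p$ is a diffeomorphism onto the interior, and $\nabla H=-\log a$. Let $\hat u_j$ be the value of $S/(1+R)$ computed from $(a_k)_{k\ne j}$. Then
\begin{equation}\label{grad}
\frac{p_j}{1-p_j}=a_j\hat u_j,\qquad \frac{\partial s}{\partial p_j}=\frac12\log\frac{\hat u_j}{a_j}.
\end{equation}

For $p,p'\in P$, $\bar p=(p+p')/2$ and $0<\varepsilon\le1$, put
\[
J_\varepsilon(p,p')=\varepsilon^{-1}\Big[s\big((1-\varepsilon)\bar p+\varepsilon p^\circ\big)-\tfrac12s(p)-\tfrac12s(p')\Big].
\]

\begin{lemma}\label{lem:concave}
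The function $s$ is concave. The functions $J_\varepsilon$ are uniformly bounded below and nondecreasing as $\varepsilon\downarrow0$. Their limit is $+\infty$ unless $p=p'$ and this point is either interior to $P$ or a vertex of $P$.
\end{lemma}

Concavity is the analogue of Vontobel's result for permanents \cite{vontobel}. The row-sum estimate in the proof is a strict, explicit instance of the influence bounds for half-plane stable polynomials \cite{AASV}.

\begin{proof}
At an interior point let $\Gamma$ be the covariance matrix of $n$, and $\Gamma_0$ its diagonal part. The Hessian of $s$ is $-\Gamma^{-1}+\frac12\Gamma_0^{-1}$. For $k\ne j$, Eq.~(\ref{grad}) gives
\[
\frac{\Gamma_{jk}}{\Gamma_{jj}}=\frac{\partial\log\hat u_j}{\partial\log a_k}=\frac{\pi_k-R\,\pi_k'}{1+R},\qquad
\pi_k=\frac{a_k}S,\qquad \pi'_k=\frac{a_k(S-a_k)}R-\pi_k .
\]
Both $\pi$ and $\pi'$ sum to one, and both are strictly positive because $S(S-a_k)>R$. Hence $\sum_{k\ne j}|\Gamma_{jk}|<\Gamma_{jj}$. By Gershgorin's theorem $\Gamma<2\Gamma_0$, so the Hessian is negative definite. Concavity gives the lower bound and the monotonicity of $J_\varepsilon$. Strict concavity gives divergence when $p\ne p'$ and $\bar p$ is interior.

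It remains to show that the slope of $s$ towards $p^\circ$ is infinite at a boundary point $\bar p$ that is not a vertex. Let $I\neq\emptyset$ be the set of coordinates with $0<\bar p_k<1$. There is a state $n\in\Omega$ that lies outside the smallest face containing $\bar p$ and differs from $\bar p$ in at most one coordinate outside $I$:
\begin{itemize}
\item if $I$ contains all coordinates, take any state outside the face;
\item if $\bar p_j=1$ for some $j$, which is then unique, take $n=0$;
\item otherwise occupy one coordinate with $\bar p_j=0$ and one coordinate in $I$.
\end{itemize}
Mixing in $n$ with weight $\varepsilon$ raises $H$ by at least $\varepsilon\log(1/\varepsilon)-O(\varepsilon)$. It raises $\frac12\sum H_2$ by at most $\frac12\varepsilon\log(1/\varepsilon)+O(\varepsilon)$. So the slope towards $n$ is infinite. Now $p^\circ$ is a convex combination of states in which $n$ has positive weight, and by concavity all slopes are bounded below. Therefore the slope towards $p^\circ$ is infinite as well.
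\end{proof}

\begin{lemma}\label{lem:stable}
For every $\epsilon>0$ there is $\delta>0$ such that any two admissible $p,p'$ with $F(p),F(p')\ge F^*-\delta N$ satisfy $\|p-p'\|_1\le\epsilon N$.
\end{lemma}

\begin{proof}
The vector with entries $(1-\varepsilon)(p_e+p'_e)/2+\varepsilon/r$ is admissible. Comparing its value with $F^*$ gives
\begin{equation}\label{Jsum}
\sum_iJ_\varepsilon(p_i,p_i')\le(C+\delta/\varepsilon)N,
\end{equation}
where $C$ accounts for the linear part of $F$. By Lemma~\ref{lem:concave} and Dini's theorem, $J_\varepsilon\to\infty$ uniformly on $\{\|p_i-p'_i\|_1\ge\epsilon\}$. With $\varepsilon$ small and $\delta=\varepsilon$, at most $\epsilon N/r$ nodes lie in this set. Summing over nodes counts each edge twice, which gives the claim.
\end{proof}

\subsection{Removal of defects}

\begin{lemma}\label{lem:repair}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for large $N$. Let $b\in[0,1]^E$, and suppose that $b_i$ is within sup-distance $\delta$ of $P$ at all but $\delta N$ nodes. Then there is a random loop configuration whose mean $p$ satisfies $\|p-b\|_1\le\epsilon N$. In particular $p$ is admissible. If $b\in\{0,1\}^E$, some loop configuration differs from $b$ on at most $\epsilon N$ edges.
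\end{lemma}

\begin{proof}
Let $P$ contain the sup-norm ball of radius $4\gamma$ around $p^\circ$. Choose $\tau>0$ small, then $\ell$ large, and then $\delta\le\gamma\tau$ small. Let $X$ consist of the exceptional nodes and all nodes within distance $\ell$ of a cycle of length at most $\ell$. Put
\[
p_e=(1-\tau_e)b_e+\tau_e/r,\qquad \tau_e=\max\{\tau,(1-\gamma)^{{\rm dist}(e,X)}\}.
\]
Then $\|p-b\|_1\le\tau|E|+C(\tau)|X|\le\epsilon N$ by (G2). For $i\in X$ we have $p_i=p^\circ$. For $i\notin X$ let $\tau_i=\max_{e\ni i}\tau_e$, so that $|\tau_e-\tau_i|\le\gamma\tau_i$ for $e\ni i$. Then $p_i$ is within $2\gamma\tau_i$ of $(1-\tau_i)\tilde b+\tau_ip^\circ$ for some $\tilde b\in P$. In both cases $P$ contains the ball of radius $2\gamma\tau$ around $p_i$.

Assign to the bonds of $G_{\rm A}$ the values
\[
y(e_ie_j)=1-p_e,\qquad y(e_ii')=y(e_ii'')=p_e/2,\qquad y(i'i'')=1-\tfrac12\sum_{e\ni i}p_e .
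\]
They sum to one at each site and are all at least $\gamma\tau$. By Edmonds' theorem \cite{edmonds}, $y$ is the mean of a random perfect matching if, for every odd set $U$ of sites, the bonds leaving $U$ have total value at least one.

Suppose that $U$ violates this condition. Then fewer than $1/(\gamma\tau)$ bonds leave $U$. The blocks are connected and of bounded size, so by (G1) either $U$ or its complement has at most $\ell$ sites, once $\ell$ is large enough in terms of $\tau$. The complement is also odd. Passing to an odd connected component, we may assume that $U$ is connected and $|U|\le\ell$. Let $A$ be the connected set of nodes whose blocks meet $U$.

There is a random occupation of the edges at $A$ that has mean $p$ and no defect in $A$. If $A$ induces a tree, glue distributions on $\Omega$ with means $p_i$ along the tree. Otherwise $A$ contains exactly one cycle by (G2), and $A\subset X$, so all these edges have $p_e=1/r$. Color them properly at the nodes of $A$ with $r$ colors, starting with the cycle and proceeding outwards. With probability $1/2$ occupy two colors chosen at random, and otherwise occupy nothing.

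Lift this occupation to $G_{\rm A}$, using a fair coin to choose between the two matchings in an occupied block. The result is a random matching that covers $U$ and has mean $y$ on the bonds at $U$. Since $U$ is odd, it always contains a bond leaving $U$. This contradicts the choice of $U$.

Finally, for $b\in\{0,1\}^E$ the mean Hamming distance between the random loop configuration and $b$ equals $\|p-b\|_1$.
\end{proof}

\subsection{Free energy and overlap}

Let $F_\zeta$ be the Bethe functional of the soft model (\ref{soft}). It is obtained from $F$ by replacing $H(p_i)$ with the maximum of ${\rm entropy}(\nu_i)+\E_{\nu_i}\log g$ over all distributions $\nu_i$ on $\{0,1\}^r$ with mean $p_i$. Let $b^\zeta$ maximize $F_\zeta$, with value $F^*_\zeta$, and let $p^*$ maximize $F$. We write $o_\zeta(N)$ for a quantity $X$ with $\lim_{\zeta\to0}\limsup_N|X|/N=0$.

\begin{lemma}\label{lem:bethe}
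We have $\log Z=F^*+o(N)$ and $\|b^\zeta-p^*\|_1=o_\zeta(N)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the soft model.} When all factors are positive, every maximizer of the Bethe functional is a fixed point of belief propagation \cite{YFW}. On a tree-like ball, such a fixed point gives the exact marginals for a mixture of boundary conditions. By decay of correlations and (G2), $\|b^\zeta-\langle n\rangle_\zeta\|_1=o(N)$.

Now multiply all activities by $\sigma\in[\sigma_0,1]$. The derivatives of $\log Z_\zeta$ and $F^*_\zeta$ with respect to $\log\sigma$ are $\sum_e\langle n_e\rangle_\zeta$ and, almost everywhere, $\sum_eb^\zeta_e$. At $\sigma=\sigma_0$ both functions equal $N\log g(0)+O(\sigma_0N)$, with a constant depending on $\zeta$. For $F_\zeta^*$ this follows from ${\rm entropy}(\nu_i)\le\sum_{e\ni i}H_2(p_e)$. Integrating and letting $\sigma_0\to0$ gives $\log Z_\zeta=F^*_\zeta+o(N)$.

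\emph{Step 2: comparison of the functionals.} Clearly $0\le F^*\le F^*_\zeta$. A defect contributes $\log\zeta+O(1)$, and all other terms are bounded above by $O(N)$. So at the maximizer
\begin{equation}\label{defects}
\sum_i\nu_i({\rm defect})\le CN/\log(1/\zeta).
\end{equation}
Lemma~\ref{lem:repair} gives an admissible $p$ with $\|p-b^\zeta\|_1=o_\zeta(N)$. Condition each $\nu_i$ on $\Omega$, apart from the $o_\zeta(N)$ nodes where a defect is not unlikely. Uniform continuity of the entropy and of $s$ then yields $F(p)\ge F^*_\zeta-o_\zeta(N)$. Hence $F^*_\zeta=F^*+o_\zeta(N)$, and Lemma~\ref{lem:stable} gives the second claim.

\emph{Step 3: comparison of the partition functions.} Clearly $1\le Z\le Z_\zeta$. The argument for (\ref{defects}), applied to the Gibbs variational formula for $\log Z_\zeta$, bounds the mean number of defects by $CN/\log(1/\zeta)$. So at least half of $Z_\zeta$ comes from configurations with $o_\zeta(N)$ defects. By Lemma~\ref{lem:repair}, each of them is within Hamming distance $o_\zeta(N)$ of a loop configuration. This map increases the weight or lowers it by at most a factor $e^{o_\zeta(N)}$, and it has at most $e^{o_\zeta(N)}$ preimages per image. Thus $\log Z_\zeta=\log Z+o_\zeta(N)$.
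\end{proof}

Take any $f\in[-1,1]^E$ and a small $\sigma>0$, and let $p^\sigma$ be a maximizer for the activities $x_ee^{\sigma f_e}$. Lemma~\ref{lem:bethe} gives
\[
\log\langle e^{\sigma f\cdot n}\rangle\le\sigma f\cdot p^\sigma+o(N).
\]
Also $F(p^\sigma)\ge F^*-2\sigma|E|$. By Lemma~\ref{lem:stable}, $\|p^\sigma-p^*\|_1\le\epsilon N$ if $\sigma$ is small enough. Chernoff's bound shows that, uniformly in $f$,
\begin{equation}\label{conc}
\Prob_{\rm Gibbs}\big(|f\cdot(n-p^*)|>2\epsilon N\big)\le e^{-\sigma\epsilon N+o(N)} .
\end{equation}
The choice $f=1$ shows that the density concentrates. For two replicas write $n\cdot n'-p^*\cdot p^*=n'\cdot(n-p^*)+p^*\cdot(n'-p^*)$ and use (\ref{conc}) twice. The overlap therefore concentrates exponentially at $p^*\cdot p^*/N$. So far the weights need not be random.

\subsection{The cavity equation}

We return to independent weights and complete the proof of Theorem~\ref{thm:cav}. On the infinite $r$-regular tree, decay of correlations defines the marginals $p^\zeta_e$ and the messages $u^\zeta_{i\to j}$ of the soft model. A message depends only on the weights on the side of $i$. With $a_k=x_{ki}u^\zeta_{k\to i}$, and $I$ running over the sets of neighbors of $i$ other than $j$,
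\begin{equation}\label{softrec}
u^\zeta_{i\to j}=\frac{\sum_Ig(|I|+1)\prod_{k\in I}a_k}{\sum_Ig(|I|)\prod_{k\in I}a_k},\qquad
\frac{p^\zeta_e}{1-p^\zeta_e}=x_eu^\zeta_{i\to j}u^\zeta_{j\to i}.
\end{equation}

\emph{The limit on the tree.} For fixed $\zeta$, $b^\zeta$ is approximately a local function of the weights, so its empirical averages converge to those of $p^\zeta$. By Lemma~\ref{lem:bethe}, $p^\zeta$ is then Cauchy in $L^1$ as $\zeta\to0$. Its limit $p$ is admissible, and the empirical averages of $p^*$ converge to those of $p$. In particular, with $o$ a node of the tree,
\[
N^{-1}\log Z\to\phi=\Phi(p),\qquad \Phi(p):=\E\Big[s(p_o)+\tfrac12\sum_{e\ni o}p_e\log x_e\Big].
\]
The limiting density is $\frac r2\E p_e$ and the limiting overlap is $\frac r2\E p_e^2$.

Call an admissible random field $p'$ \emph{stationary} if its joint distribution with the weights is invariant under all automorphisms of the tree. Every such field has $\Phi(p')\le\phi$. Indeed, replacing $p'$ by $\E[p'|\omega]$ does not decrease $\Phi$. This field can be approximated in $L^1$ by a local function of the weights, which can be evaluated on $G$ and made admissible by Lemma~\ref{lem:repair}.

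If $\Phi(p')=\phi$, the argument for (\ref{Jsum}) gives $\E J_\varepsilon(p_o,p'_o)\le C$ for all $\varepsilon$. By Lemma~\ref{lem:concave} and monotone convergence, $p'=p$ almost surely, and $p_o$ is either interior to $P$ or a vertex. Thus $p$ is the unique maximizer.

Changing finitely many weights changes the odds $p^\zeta_e/(1-p^\zeta_e)$ by a factor that is bounded uniformly in $\zeta$. So $\{p_e=0\}$ and $\{p_e=1\}$ are tail events and have probability $0$ or $1$. Since $p\equiv1$ is not admissible, there are two cases: either $p\equiv0$, or every $p_i$ is interior.

\emph{If $p$ is interior, a solution exists.} The soft marginal at a node is proportional to $g\prod_ka_k^{n_k}$. By (\ref{defects}) its mass on defects tends to zero in probability, and its mean tends to the interior point $p_i$. So the $a_k$ converge in probability to the parameters of $p_i$, which lie in $(0,\infty)$. The limiting messages entering a node are independent. Letting $\zeta\to0$ in (\ref{softrec}) shows that their distribution solves (\ref{rde}).

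\emph{A solution requires $\mu>\mu_c$.} Let $a_{(1)}\ge a_{(2)}$ be the two largest inputs in (\ref{rde}). Up to factors that depend only on $K$,
\begin{equation}\label{minrule}
S\asymp a_{(1)},\qquad R\asymp a_{(1)}a_{(2)},\qquad u\asymp\min\{a_{(1)},1/a_{(2)}\}.
\end{equation}
So $|\log u|>y+C$ forces $|\log u_k|>y$ for two different $k$. Hence $\Prob(|\log u|>y+C)\le K^2\,\Prob(|\log u|>y)^2$. The tails of $\log u$ are therefore doubly exponential, and $M(\theta)=\E u^\theta$ is an entire function. For $0<\theta\le1$ we have $u^\theta<S^\theta\le\sum_ka_k^\theta$, so $M(\theta)<\Lambda(\theta)M(\theta)$. This means $\mu>\mu_c$.

\emph{If $\mu>\mu_c$, then $p\not\equiv0$.} Suppose that $p\equiv0$. By (\ref{softrec}) and independence, $u^\zeta\to0$ in probability. Fix $\ell$. As $\zeta\to0$, Eq.~(\ref{softrec}) gives, with probability tending to one,
\[
u^\zeta\ge\frac12\sum_{\text{paths of length }\ell}\Big(\prod_{e\in\text{path}}x_e\Big)\,u^\zeta_{\rm end}.
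\]
The total weight of these paths grows almost surely as $e^{\beta(\mu-\mu_c)\ell+o(\ell)}$ \cite{DS,BPP}, and the same holds in each of the $K\ge2$ branches at the root. Let $m>0$ be a median of $u^\zeta$. The end messages are independent of each other and of the path weights. By symmetry, in each branch the paths with $u^\zeta_{\rm end}\ge m$ carry at least half the weight with probability at least $1/2$. For large $\ell$ and small $\zeta$ this gives $\Prob(u^\zeta>m)\ge3/4-o(1)$, contradicting the definition of $m$.

\emph{Uniqueness.} Any solution of (\ref{rde}) defines, by Kolmogorov's extension theorem, a stationary family of messages on the tree, as in \cite{aldous01}. Let $p'$ be the associated marginals. By (\ref{grad}), for $e=\{i,j\}$,
\[
\frac{\partial s(p'_i)}{\partial p'_e}+\frac12\log x_e=\frac12\log\frac{u_{i\to j}}{u_{j\to i}} .
\]
This is integrable and changes sign when $i$ and $j$ are exchanged. Concavity and stationarity give
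\[
\Phi(p)-\Phi(p')\le\frac r2\,\E\Big[(p_e-p'_e)\log\frac{u_{i\to j}}{u_{j\to i}}\Big]=0 .
\]
So $p'=p$. The marginals determine the messages, and the solution is therefore unique. Substituting $H(p_i)=\log(1+\sum_{k<l}a_ka_l)-\sum_kp_k\log a_k$ into $\Phi$ gives (\ref{bethe}). Finally $\phi>\Phi(0)=0$, because the maximizer is unique. This proves Theorem~\ref{thm:cav}.

We also note that $\psi$ is continuous in $\mu$, and in $\rho$ for the distribution (\ref{bimodal}). Under the natural coupling, a small change of either parameter changes $F/N$ uniformly little, so Lemma~\ref{lem:stable} applies.

\section{Analytic approach: critical behavior}\label{sec:crit}

We treat $t=\mu-\mu_c$ and $t=\rho-\rho_c$ together. We use only that $\log x$ is uniformly bounded, that $\Lambda=\Lambda_t(\theta)$ is jointly analytic, and that $\partial_t\Lambda>0$ for $\theta>0$. Let $u$ be the solution of (\ref{rde}), and let $m$ be a median of $u$.

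\subsection{A moment identity}

Since $\psi\to0$ as $t\downarrow0$, we have $u\to0$ in probability. Thus $m\to0$ and $\Prob(R>1)\to0$. On the event $R\le1$ we have $u\ge c\max_ku_k$, with $0<c<1$. So $\Prob(u\le cy)\le\Prob(u\le y)^K+o(1)$ uniformly in $y$. Iterating this in both directions from the median shows that $\log(u/m)$ is tight as $t\downarrow0$.

For ${\rm Re}\,\theta>0$ define
\[
A(\theta)=\E\sum_{k=2}^K\int_0^{a_k}\!dy\int_0^{a_1+\dots+a_{k-1}}\!dy'\,(y+y')^{\theta-2},\qquad
B(\theta)=\E\int_{S/(1+R)}^Sy^{\theta-1}dy .
\]
Both are Mellin transforms of positive measures. They satisfy $\theta(\theta-1)A=\E[S^\theta-\sum_ka_k^\theta]$ and $\theta B=\E S^\theta-M(\theta)$. Subtracting gives the exact identity
\begin{equation}\label{ID}
\frac{\Lambda(\theta)-1}{\theta}\,M(\theta)=B(\theta)-(\theta-1)A(\theta).
\end{equation}
We shall see that $A$ is governed by fields of the typical size $m$, and $B$ by rare fields of size $1/m$.

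\begin{lemma}\label{lem:tools}
Let $\gamma\le\gamma'$ range over a compact subset of $(0,\infty)$, and let $\epsilon>0$. For small $t$,
\begin{align}
&M(\gamma')\lesssim m^{\gamma-\gamma'}M(\gamma),\label{T1}\\
&m^\gamma\lesssim A(\gamma)\lesssim M(\gamma/2)^2\le\epsilon M(\gamma)+C_\epsilon m^\gamma\qquad(\gamma\le2),\label{T2}\\
&mM(\gamma+1)\lesssim B(\gamma)\lesssim M(\sigma)M(\gamma+\sigma)\qquad(0\le\sigma\le1),\label{T3}\\
&B(\gamma)\le\epsilon M(\gamma)+C_\epsilon m^{\gamma'-\gamma}B(\gamma').\label{T4}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{minrule}), $u>C_1/m$ forces $a_{(2)}\lesssim m/C_1$. Hence $\E[u^\gamma;u>C_1/m]\lesssim M(\gamma)\,\Prob(u\le Cm/C_1)$. By tightness, a large constant $C_1$ gives
\begin{equation}\label{cut}
\E[u^\gamma;\,u\le C_1/m]\ge M(\gamma)/2 .
\end{equation}
This implies (\ref{T1}).

For the lower bound in (\ref{T2}), restrict to $u_1,u_2\ge m$. The middle bound follows from $y+y'\ge\sqrt{yy'}$. For the last bound, split at a large multiple of $m$ and use tightness and the Cauchy--Schwarz inequality.

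Next,
\[
B(\gamma)\asymp\E[S^\gamma\min\{1,R\}]\asymp\E\big[a_{(1)}^\gamma\min\{1,a_{(1)}a_{(2)}\}\big].
\]
The upper bound in (\ref{T3}) follows from $\min\{1,y\}\le y^\sigma$. Restricting to $u_2\ge m$ gives $B(\gamma)\gtrsim\E[u^\gamma\min\{1,mu\}]$, and (\ref{cut}) then gives the lower bound.

For (\ref{T4}), the event $a_{(1)}\le\delta/m$ contributes at most $CM(\gamma)\,\E\min\{1,\delta u/m\}$. By tightness this is below $\epsilon M(\gamma)$ for small $\delta$. On the complement, $a_{(1)}^\gamma\le(m/\delta)^{\gamma'-\gamma}a_{(1)}^{\gamma'}$.
\end{proof}

\subsection{Above the freezing temperature}

For $\beta<\beta_g$ we have $\Lambda_0(1)=1$, $\Lambda_0<1$ on $(1,\kappa)$, and $\Lambda_0>1$ beyond $\kappa$. Fix $\gamma\in(1,2]$ with $\gamma<\kappa$. Equations (\ref{ID}) and (\ref{T2}) give $M(\gamma)\lesssim A(\gamma)\lesssim\epsilon M(\gamma)+C_\epsilon m^\gamma$. So $M(\gamma)\asymp m^\gamma$, and hence $M(1)\asymp m$. Consequently
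\begin{equation}\label{high}
\psi\asymp m^2,\qquad A(\theta)\asymp m^\theta,\qquad B(\theta)\asymp mM(\theta+1)\qquad(1\le\theta\le2).
\end{equation}
At $\theta=1$, Eq.~(\ref{ID}) reads $tM(1)\asymp mM(2)$. Therefore
\begin{equation}\label{M2}
M(2)\asymp t .
\end{equation}

\emph{Case $\kappa>2$.} We may take $\gamma=2$ above, so $\psi\asymp m^2\asymp t$.

\emph{Case $1<\kappa<2$.} The equation $\Lambda_t=1$ has a root $\kappa_t=\kappa+O(t)$. At this root, Eq.~(\ref{ID}) gives $M(\kappa_t+1)\asymp m^{\kappa_t-1}$. At $\theta=2$ it gives $M(2)\lesssim mM(3)$. Using (\ref{T1}) twice,
\[
M(2)\lesssim mM(3)\lesssim m^{\kappa_t-1}M(\kappa_t+1)\lesssim M(2).
\]
Thus $t\asymp m^{2(\kappa_t-1)}$. Since $t\log t\to0$, we obtain $\psi\asymp t^{1/(\kappa-1)}$.

\emph{Case $\kappa=2$.} Put $\delta=C_0/\log(1/t)$ with $C_0$ fixed. Then $1-\Lambda(2-\delta)\asymp\delta$, and (\ref{ID}) becomes
\begin{equation}\label{marg}
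\delta M(2-\delta)\asymp(1-\delta)A(2-\delta)-B(2-\delta).
\end{equation}
Take first $C_0=1$ and drop $B$. With (\ref{T1}) and (\ref{M2}) this gives $t\lesssim m^{2-2\delta}/\delta$, that is, $m^2\gtrsim t/\log(1/t)$.

For the converse, Eq.~(\ref{ID}) at $\theta=2$ gives $mM(3)\lesssim m^2+t^2\lesssim m^2$. By H\"older's inequality,
\[
B(2-\delta)\lesssim mM(2)^\delta M(3)^{1-\delta}\lesssim e^{-C_0}m^{2-\delta},
\]
with a constant independent of $C_0$. For large $C_0$, Eq.~(\ref{marg}) therefore gives $\delta M(2-\delta)\gtrsim m^2$. Also $M(2-\delta)\le M(1)^\delta M(2)^{1-\delta}\lesssim t$. Hence $\psi\asymp m^2\asymp t/\log(1/t)$.

\subsection{At and below the freezing temperature}

For $\beta\ge\beta_g$, the function $\Lambda_0$ has a nondegenerate minimum, equal to $1$, at $\theta_0=\beta_g/\beta\le1$. By the Weierstrass preparation theorem, near this point
\begin{equation}\label{weier}
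\Lambda_t(\theta)-1=U(t,\theta)\,[(\theta-\alpha)^2+\eta^2],\qquad
\alpha=\theta_0+O(t),\qquad \eta^2=\frac{2\,\partial_t\Lambda_0(\theta_0)}{\Lambda_0''(\theta_0)}\,t+O(t^2),
\end{equation}
where $U$ is analytic and $U(0,\theta_0)>0$.

\emph{Step 1: real moments.} Put $w=m^3M(3)$. We claim that for fixed $\gamma$,
\begin{equation}\label{twoscale}
M(\gamma)\asymp m^\gamma\quad(0<\gamma<\theta_0),\qquad M(\gamma)\asymp w\,m^{-\gamma}\quad(\theta_0<\gamma\le3).
\end{equation}
In both ranges $\Lambda(\gamma)-1$ is bounded below by a positive constant. So (\ref{ID}) gives
\begin{equation}\label{start}
M(\gamma)\lesssim B(\gamma)+(1-\gamma)_+A(\gamma).
\end{equation}

Let $\gamma<\theta_0$. Equation (\ref{ID}) at $\theta_0$ gives $B(\theta_0)\lesssim tM(\theta_0)$. Then (\ref{T4}) and (\ref{T1}) give $B(\gamma)\le(\epsilon+C'_\epsilon t)M(\gamma)$. With (\ref{T2}) and (\ref{start}) we obtain $M(\gamma)\lesssim m^\gamma$. The reverse bound holds because $m$ is a median.

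Let $\gamma>\theta_0$. The last term in (\ref{start}) is present only if $\theta_0<\gamma<1$. In that case (\ref{ID}) at $\theta_0$ gives $tM(\theta_0)\gtrsim m^{\theta_0}$. By Jensen's inequality $m^\gamma=o(M(\gamma))$, so by (\ref{T2}) this term can be absorbed into the left side. Now use (\ref{T4}) with $\gamma'=3$, together with $B(3)\lesssim M(3)$. This gives $M(\gamma)\lesssim wm^{-\gamma}$, and the reverse bound is (\ref{T1}).

\emph{Step 2: complex moments.} Insert (\ref{twoscale}) into (\ref{T2}), and into (\ref{T3}) with $\sigma=\theta_0/2$. For real $\theta$ with $|\theta-\theta_0|\le\theta_0/4$ we get $A(\theta)\asymp m^\theta$ and $B(\theta)\asymp wm^{-\theta}$. As $A$ and $B$ are Mellin transforms of positive measures, $m^{-\theta}A(\theta)$ and $m^\theta B(\theta)/w$ are bounded in the corresponding vertical strip. By Cauchy's estimate, their derivatives are bounded near $\theta_0$.

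Put $L=\log(1/m^2)$ and $\theta=\alpha+iy$, with $|y|\le y_0$ for a small constant $y_0$. Equation (\ref{ID}) becomes
\begin{equation}\label{complex}
\frac U\theta\,(\eta^2-y^2)\,M(\alpha+iy)=B(\alpha)\,e^{iyL/2}\,[1+O(y)]-(\alpha-1+iy)\,A(\alpha)\,e^{-iyL/2}\,[1+O(y)].
\end{equation}
The left side vanishes at $y=\eta$, so
\[
B(\alpha)e^{i\eta L}=(\alpha-1+i\eta)A(\alpha)[1+O(\eta)].
\]
For $\theta_0<1$ the factor $\alpha-1+i\eta$ is nearly negative real, whereas for $\theta_0=1$ it is nearly imaginary. Comparing moduli and phases gives
\begin{equation}\label{phase}
\begin{aligned}
\theta_0<1:&\quad B(\alpha)\sim(1-\theta_0)A(\alpha),&&\eta L=\pi+O(\eta)\pmod{2\pi},\\
\theta_0=1:&\quad B(\alpha)\sim\eta A(\alpha),&&\eta L=\pi/2+O(\eta)\pmod{2\pi}.
\end{aligned}
\end{equation}
This difference of phase is the origin of the factor $1/2$ in (\ref{main}).

\emph{Step 3: choice of the branch.} Let $\tilde\Prob$ be the distribution of $\xi=\log u$ reweighted by $u^\alpha/M(\alpha)$. Its characteristic function is $\chi(y)=M(\alpha+iy)/M(\alpha)$. By (\ref{complex}) and (\ref{phase}), locally uniformly in $y\ne\pm1$,
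\begin{equation}\label{chi}
\chi(\eta y)=o(1)+\frac1{1-y^2}\times\begin{cases}\cos(y\eta L/2),&\theta_0<1,\\ e^{iy\eta L/2}-iy\,e^{-iy\eta L/2},&\theta_0=1.\end{cases}
\end{equation}
Suppose that $\eta L\ge2\pi$. There is then a power $j$ of $3$ such that $y=1-j\pi/(\eta L)$ lies in $[1/2,5/6]$. As $j$ is odd, Eqs.~(\ref{phase}) and (\ref{chi}) give $|\chi(\eta y)|=1/(1-y^2)+o(1)$ in the first case and $1/(1-y)+o(1)$ in the second. Both contradict $|\chi|\le1$. Hence $0<\eta L<2\pi$. Together with (\ref{complex}) at $y=0$, this yields
\begin{equation}\label{L}
\begin{aligned}
\theta_0<1:&\quad L=\pi/\eta+O(1),&&M(\alpha)\asymp m^{\theta_0}/\eta^2,\\
\theta_0=1:&\quad L=\pi/(2\eta)+O(1),&&M(\alpha)\asymp m/\eta .
\end{aligned}
\end{equation}
Here we used $tL\to0$ to replace $m^\alpha$ by $m^{\theta_0}$.

\emph{Step 4: the density.} With $\xi,\xi'$ independent under $\tilde\Prob$,
\[
\psi\asymp\E\frac{uu'}{1+uu'}=M(\alpha)^2\;\tilde\E\,k(\xi+\xi'),\qquad k(s)=\frac{e^{(1-\alpha)s}}{1+e^s}.
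\]

Let $\theta_0=1$. Equation (\ref{ID}) gives $M(1)\asymp B(1)/t\asymp m/\eta$, so $\psi\lesssim M(1)^2\asymp m^2/\eta^2$. By (\ref{chi}), $\eta\xi$ converges in distribution to the density $\cos(s+\pi/4)$ on $[-\pi/4,\pi/4]$. So both $\eta\xi$ and $\eta\xi'$ lie in $[-1,0]$ with probability bounded below. On this event $k\asymp1$, because $(1-\alpha)/\eta\to0$. Therefore
\begin{equation}\label{res1}
\psi\asymp m^2/\eta^2\asymp t^{-1}e^{-\pi/(2\eta)}.
\end{equation}

Let $\theta_0<1$. Now $k$ decays exponentially in both directions. Equation (\ref{complex}) and $|\chi|\le1$ give $|\chi(y)|\lesssim1/(1+y^2/\eta^2)$ for $|y|\le y_0$. Choose a function $f(s)\asymp1/(1+s^2)$ whose Fourier transform is supported in $[-y_0,y_0]$. A sum of two shifted Fej\'er kernels will do. Then
\[
\tilde\E f(\xi+\xi'-s)=\frac1{2\pi}\int\hat f(y)\,e^{-iys}\chi(y)^2\,dy
\]
is $O(\eta)$ uniformly in $s$. At $s=0$, by (\ref{chi}) and dominated convergence, it is asymptotic to
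\[
\frac{\eta\hat f(0)}{2\pi}\int\frac{\cos^2(\pi y/2)}{(1-y^2)^2}\,dy>0 .
\]
The first fact shows that $\xi+\xi'$ falls in any unit interval with probability $O(\eta)$. So the region $|\xi+\xi'|>s_0$ contributes $O(\eta/s_0)$ to $\tilde\E f(\xi+\xi')$. The second fact then gives $\tilde\Prob(|\xi+\xi'|\le s_0)\gtrsim\eta$ for a large constant $s_0$. Hence $\tilde\E\,k(\xi+\xi')\asymp\eta$, and
\begin{equation}\label{res2}
\psi\asymp m^{2\theta_0}/\eta^3\asymp t^{-3/2}e^{-\pi\theta_0/\eta}.
\end{equation}

For $t=\mu-\mu_c$ we have $\partial_t\Lambda_0(\theta_0)=\beta_g$ and $\Lambda_0''(\theta_0)=\beta^2v$. For $t=\rho-\rho_c$ these two numbers are $2K\sinh\beta_*$ and $\beta^2$. In each case (\ref{weier}) gives $\pi\theta_0/\eta=D/\sqrt t+O(\sqrt t)$, with the stated value of $D$. Equations (\ref{res1}) and (\ref{res2}) complete the proof of Theorem~\ref{thm:crit} and of Eq.~(\ref{Drho}).

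\subsection{Relation to the ground state}

Let $E_0\le0$ be the minimum total loop weight. At $\mu=0$ we have $0\le\log Z+\beta E_0\le|E|\log2$. So $E_0/N$ converges in probability to $e_0=-\lim_{\beta\to\infty}\phi/\beta$. The NWP energy is thus the zero-temperature limit of the cavity formula (\ref{bethe}), in line with the conjecture of Ref.~\cite{MHM}.

Two by-products concern the bimodal case. First, $e_0<0$ exactly when $\rho>\rho_*$. For $\rho\le\rho_*$ we have $\phi=0$ at large $\beta$. For $\rho>\rho_*$ we have $\inf\lambda>0$, so $\phi>0$ at $\mu=-\beta^{-1}\log K$ for large $\beta$. Concavity and (\ref{grad}) at $p\to0$ give $s(p)\le\frac12\log K\sum_kp_k$. The maximizer therefore has $\E[\omega_ep_e]<0$, and using it as a trial field for $\beta\to\infty$ gives $e_0<0$. For $r=3$ the value $\rho_*=(2-\sqrt3)/4\approx0.0670$ is the threshold known for cycle codes \cite{DZ}. It lies below the estimates $0.075(2)$ and $0.072(2)$ of Ref.~\cite{MHM}.

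Second, any ground state $n$ satisfies $\beta\mu\sum_en_e\le\log Z$ for $\mu>0$. Fix $\beta>\beta_*$ and take $\mu=\rho-\rho_*=t$, a family to which the analysis above applies. Since $\partial_\mu\phi=\beta\psi$ and $\psi$ is nondecreasing in $\mu$, we have $\phi\lesssim\psi$. So the ground-state density vanishes faster than any power of $t$.

\section{Conclusions}\label{sec:concl}

We have shown that the replica-symmetric cavity solution of the loop gas on random regular graphs is exact, and that the overlap concentrates at every positive temperature. We have also determined the density up to constant factors along the whole critical line. For $r=3$, bimodal weights, $\mu=0$ and $t=\rho-\rho_c$, the results are
\begin{align*}
\log2<\beta<\beta_2:&\quad\psi\asymp t, & \beta=\beta_2:&\quad\psi\asymp t/\log(1/t),\\
\beta_2<\beta<\beta_*:&\quad\psi\asymp t^{1/(\kappa-1)}, & \beta=\beta_*:&\quad\psi\asymp t^{-1}e^{-D/(2\sqrt t)},\\
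\beta_*<\beta<\infty:&\quad\psi\asymp t^{-3/2}e^{-D/\sqrt t},
\end{align*}
where
\[
\beta_2=\log\frac{3+\sqrt5}2,\qquad\beta_*=\log(2+\sqrt3),\qquad\kappa=\frac1\beta\log\frac{2e^\beta-1}{e^\beta-2},\qquad D\approx1.111 .
\]
The exponent $\beta_\psi=2$ occurs at exactly one temperature, $\beta\approx1.087$, where $\kappa=3/2$. It is not the mean-field exponent of the ground state, so its agreement with six-dimensional simulations cannot serve as evidence for $d_u=6$.

Our results do not determine the upper critical dimension or the finite-size exponents. The statement on the overlap concerns positive temperature, and leaves open the degeneracy of the ground states for discrete weights. It would be interesting to know whether the temperature dependence of the exponent survives on finite-dimensional lattices.

\begin{thebibliography}{99}
\bibitem{kardar} M. Kardar and Y.-C. Zhang, Phys. Rev. Lett. \textbf{58}, 2087 (1987).
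\bibitem{DS} B. Derrida and H. Spohn, J. Stat. Phys. \textbf{51}, 817 (1988).
\bibitem{BPP} E. Buffet, A. Patrick, and J. V. Pul\'e, J. Phys. A \textbf{26}, 1823 (1993).
\bibitem{MH} O. Melchert and A. K. Hartmann, \emph{Negative-weight percolation}, arXiv:0711.4069.
\bibitem{MAH} O. Melchert, L. Apolo, and A. K. Hartmann, \emph{The upper critical dimension of the negative-weight percolation problem}, arXiv:1003.1591.
\bibitem{MHM} O. Melchert, A. K. Hartmann, and M. M\'ezard, \emph{Mean-field behavior of the negative-weight percolation model on random regular graphs}, arXiv:1107.1742.
\bibitem{MS} E. Marinari and G. Semerjian, \emph{On the number of circuits in random graphs}, arXiv:cond-mat/0603657.
\bibitem{salez} J. Salez, \emph{The cavity method for counting spanning subgraphs subject to local constraints}, arXiv:1103.3281.
\bibitem{vontobel} P. O. Vontobel, \emph{The Bethe permanent of a non-negative matrix}, arXiv:1107.4196.
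\bibitem{DJ} D. Dong and V. Jain, \emph{Optimal girth-dependent bounds for the Bethe approximation of the permanent}, arXiv:2609.02017.
\bibitem{MV} N. Macris and M. Vuffray, \emph{Polymer expansions for cycle LDPC codes}, arXiv:1202.2778.
\bibitem{aldous05} D. J. Aldous, \emph{Percolation-like scaling exponents for minimal paths and trees in the stochastic mean field model}, arXiv:cond-mat/0501473.
\bibitem{DG} J. Ding and S. Goswami, \emph{Percolation of averages in the stochastic mean field model: the near-supercritical regime}, arXiv:1501.03579.
\bibitem{AH} E. A\"id\'ekon and Y. Hu, \emph{Average-weight percolation on the complete graph}, arXiv:2512.23266.
\bibitem{SSZ} G. Semerjian, G. Sicuro, and L. Zdeborov\'a, \emph{Recovery thresholds in the sparse planted matching problem}, arXiv:2005.11274.
\bibitem{DWXY} J. Ding, Y. Wu, J. Xu, and D. Yang, \emph{The planted matching problem: Sharp threshold and infinite-order phase transition}, arXiv:2103.09383.
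\bibitem{BD} \'E. Brunet and B. Derrida, Phys. Rev. E \textbf{56}, 2597 (1997).
\bibitem{FIM} M. V. Feigel'man, L. B. Ioffe, and M. M\'ezard, Phys. Rev. B \textbf{82}, 184534 (2010).
\bibitem{graphs} B. Bollob\'as, Europ. J. Combin. \textbf{9}, 241 (1988); N. C. Wormald, \emph{Models of random regular graphs}, in Surveys in Combinatorics (Cambridge University Press, 1999).
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972); M. Bayati, D. Gamarnik, D. Katz, C. Nair, and P. Tetali, in Proc. 39th ACM STOC (2007), p.~122.
\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong, \emph{Fractionally log-concave and sector-stable polynomials: counting planar matchings and more}, arXiv:2102.02708.
\bibitem{edmonds} J. Edmonds, J. Res. Nat. Bur. Standards \textbf{69B}, 125 (1965).
\bibitem{YFW} J. S. Yedidia, W. T. Freeman, and Y. Weiss, IEEE Trans. Inf. Theory \textbf{51}, 2282 (2005).
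\bibitem{aldous01} D. J. Aldous, Random Struct. Algorithms \textbf{18}, 381 (2001).
\bibitem{DZ} L. Decreusefond and G. Z\'emor, Combin. Probab. Comput. \textbf{6}, 27 (1997).
\end{thebibliography}

\end{document}
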